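# The Limits of the Blessing of Dimensionality in Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $p$ variables share a few latent factors and that we want the covariance matrix of $s$ of them. Li, Cheng, Fan and Wang obtained faster rates of convergence by using the other $p-s$ variables as well. We determine the minimax rates of this problem under the three losses they considered. For Gaussian data our rates have sharp logarithmic factors and hold for every sample size, sparsity level and lower bound on the factor strength. They are attained from the target variables alone, and observing the factors does not improve them. For pervasive factors, a fast algorithm attains the oracle rates without Gaussianity. Auxiliary variables do improve the rate when the target loadings are very small, and we find the exact order of this gain.

## 1 Introduction

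Factor models make a large covariance matrix estimable by attributing most of the dependence to a few latent variables and assuming that the rest is sparse (Fan, Liao and Mincheva, 2011, 2013). Often only some of the recorded variables matter, such as the holdings of one fund within a whole market. The others carry information about the same factors. How much is that information worth?

Let
$$y_{it}=b_i'f_t+u_{it},\qquad i\le p,\quad t\le T,$$
where the centered factors $f_t$ have covariance $I_K$ and are uncorrelated with the errors. The number $K$ is fixed and known. A target set $S$ of $s$ variables has covariance matrix
$$\Sigma=BB'+\Psi ,$$
where $B$ is the $s\times K$ matrix of target loadings. The error covariance $\Psi$ has at most $m$ nonzero off-diagonal entries in each row.

Li, Cheng, Fan and Wang (2016), henceforth LCFW, compared three procedures. We use their names for the data that an estimator may see:

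- Method 1: the target variables only.
- Method 2: all $p$ variables.
- Oracle Method: all $p$ variables and the factors.

Their main theorem assumes, among other things, pervasive factors, bounded loadings, $m=o(s^{1/4})$, $\sqrt p\log p=o(T)$ and $T=o(s^2)$. Its bounds depend on a quantity $w$, which is $\sqrt{\log s/T}$ for the oracle and has an extra term $s^{-1/2}$ for Method 1 and $p^{-1/2}$ for Method 2.

These are upper bounds for particular estimators, so they leave open whether the gap between the methods is intrinsic. We show that it is not. If the eigenvalues of $B'B$ are at least $\lambda\ge0$, all three methods have the following minimax rates, truncated at one.

| Loss | Bound of LCFW | Minimax rate (Theorem 1) |
|---|---|---|
| Relative norm | $\sqrt s\,w^2+mw$ | $\sqrt{m\log(es/m)/T}$ |
| Max-norm | $w$ | $\sqrt{\log s/T}$ |
| Operator norm of the inverse | $mw$ | $m\sqrt{\log(1+s/m^2)/T}+\sqrt{s/\{(1+\lambda)T\}}$ |

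The first and third rows are the substantial ones. They need no bound on the loadings, no incoherence, and no identifiability of $BB'$ and $\Psi$.

Several earlier results are close to ours. For pervasive factors, Liao (2016) reached the observed-factor rate for $\Psi$ when $T=o(s^2\log s)$. Netrapalli et al. (2014, Theorem 2) gave an entrywise bound for robust principal components under incoherence, from which the removal of $s^{-1/2}$ in the pervasive case can also be deduced. Agarwal, Negahban and Wainwright (2012) and Chai and Fan (2024) obtained Frobenius bounds for low-rank plus sparse matrices under spikiness and incoherence conditions, respectively.

Without factors, Cai and Zhou (2012) found the operator norm rate $m\sqrt{\log s/T}$ when $s\ge T^a$ for some $a>1$ and $m\lesssim T^{1/2}(\log s)^{-3/2}$. The logarithm $\log(s/m^2)$ appears in an upper bound of Deshpande and Montanari (2016) for sparse spiked models. To our knowledge, the rate over the whole range of $m$ is new even when $B=0$.

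Section 2 gives the lower bounds. Section 3 constructs the estimators, and Section 4 states the main theorem. Section 5 gives a fast algorithm, and Section 6 treats small loadings. Proofs are in the Appendix.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the operator, Frobenius and entrywise maximum norms. The relative norm is $\|A\|_\Sigma=s^{-1/2}\|\Sigma^{-1/2}A\Sigma^{-1/2}\|_F$. The matrix $A_J$ keeps the rows of $A$ in $J$, and $A_{JJ}$ keeps the block $J\times J$; all other entries are set to zero. The space $\mathbb R^J$ consists of the vectors supported on $J$. The entrywise product is $\circ$, and $\eta_\tau(x)=\operatorname{sign}(x)(|x|-\tau)_+$ acts entrywise. Put
$$r_1=\sqrt{\frac{m\log(es/m)}T},\quad r_2=m\sqrt{\frac{\log(1+s/m^2)}T},\quad \zeta=\sqrt{\frac sT},\quad \gamma=\frac{\zeta}{\sqrt{1+\lambda}},\quad \nu=\zeta+\zeta^2 .$$
Note that $r_2\le\zeta$, and that $r_2\asymp\zeta$ when $m^2>s$.

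## 2 Lower Bounds with Observed Factors

Except in Section 5, the vectors $(f_t,u_t)$ are i.i.d. Gaussian. Fix $\kappa\ge2$. Let $\mathcal U(m,\kappa)$ be the set of symmetric $s\times s$ matrices with eigenvalues in $[1/\kappa,\kappa]$ and at most $m$ nonzero off-diagonal entries per row. The class $\mathcal P(m,\lambda)$ consists of all models with
$$\Psi\in\mathcal U(m,\kappa),\qquad \lambda_{\min}(B'B)\ge\lambda .$$
Throughout, $1\le m<s$, and $s$ exceeds a constant depending on $K$.

We call $r$ the *minimax rate* of a method over a class if two statements hold.

- For each $\alpha\in(0,1)$, some estimator has loss at most $Cr$ with probability at least $1-\alpha$ throughout the class.
- Every estimator has loss at least $cr$ with probability at least $1/5$ at some member of the class.

Constants, including those in $\lesssim$, depend only on $K$, $\kappa$, $\alpha$ and a bound $M$ where one appears. "With high probability" means with probability at least $1-\alpha$. Since $\alpha$ is arbitrary, a bounded number of such events may be intersected.

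**Proposition 1.** *For the Oracle Method over $\mathcal P(m,\lambda)$, the lower bound statement holds with*

1. *$r=1\wedge r_1$ for $\|\hat\Sigma-\Sigma\|_\Sigma$;*
2. *$r=1\wedge\sqrt{\log s/T}$ for $\|\hat\Sigma-\Sigma\|_{\max}$;*
3. *$r=1\wedge(r_2+\gamma)$ for $\|\hat\Omega-\Sigma^{-1}\|$.*

*This remains true if $\max_{i\in S}\|b_i\|^2\le 8K(1+\lambda)/s$ and the auxiliary loadings are any fixed, known vectors.*

Taking $\lambda\asymp s$ gives pervasive factors with bounded loadings.

The next result explains the term $\sqrt s\,w^2$ of LCFW. Up to its logarithm, this term cannot be avoided by an estimator that is also consistent in max-norm.

**Proposition 2.** *Consider the models with $\Psi=I$, $\|b_i\|\le1$ and $\lambda_{\min}(B'B)\ge s/(8K)$. For every symmetric estimator of the Oracle Method, there is such a model under which, with probability at least $1/2$,*
$$\|\hat\Sigma-\Sigma\|_{\max}>1/2\qquad\text{or}\qquad\|\hat\Sigma-\Sigma\|_\Sigma>c\sqrt s/T .$$

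For large $s$, different losses therefore require different estimators.

## 3 Estimation from the Target Variables

Write the $s\times T$ matrix of target observations as $Y=BF'+U$, and let $\tilde\Sigma=YY'/T$. For $T>K$, regression on the factors gives the loading estimate
$$B^o=T^{-1/2}YF(F'F)^{-1/2}=BG+Z,$$
where $G=(F'F/T)^{1/2}$ and the columns of $Z$ are independent $\mathcal N(0,\Psi/T)$. With $L^o=B^oB^{o\prime}$ and $\Psi^o=(1-K/T)\Psi$, define $E^o$ by
$$\tilde\Sigma=L^o+\Psi^o+E^o. \tag{1}$$
By standard Gaussian regression theory, $\Psi^o+E^o$ is independent of $L^o$. It is distributed as the sample covariance of $T-K$ draws from $\mathcal N(0,\Psi^o)$.

Thus the oracle's fit is one way of splitting the *observable* matrix $\tilde\Sigma$ into a low-rank part, a sparse part and noise. We accept any splitting whose noise behaves like $E^o$, and prove that all accepted splittings give nearly the same answer.

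A *candidate* is a pair $(L,\Phi)$ with $0\preceq L\preceq\tilde\Sigma$, $\operatorname{rank}L\le K$ and $\Phi\in\mathcal U(m,2\kappa)$. Its residual is $E=\tilde\Sigma-L-\Phi$. Choose a large constant $C_0$ and then a small constant $c_0$. Set $\tau_1=C_0\sqrt{\log(es/m)/T}$. When $m^2\le s$, also set
$$\beta=\frac s{m^2},\qquad \tau_2=C_0\sqrt{\frac{\log(e\beta)}T},\qquad d=\begin{cases}m^2/\beta^2,& s\le m^{5/2},\\ 0,& s>m^{5/2}.\end{cases}$$
Then $m\tau_2\lesssim r_2$, and $m\le d\le m^2$ whenever $d\ne0$. We use four conditions.

- (i) $\|E\|\le C_0\nu$.
- (ii) $\|\eta_{\tau_1}(E)\|_F\le C_0\sqrt{sm/T}$.
- (iii) $\|\eta_{\tau_2}(E)\|\le C_0r_2$, and each row of $E$ has at most $d$ entries exceeding $\tau_2$ in absolute value.
- (iv) $|x'Ex|\le C_0r_2\|x\|^2$ whenever $x\in\mathbb R^J+\operatorname{col}(L)$ and $|J|\le80K^2m^2$.

*Estimator for the relative norm.* If $r_1\le c_0$, take a candidate satisfying (i) and (ii). Put $\hat\Sigma=L+\Phi$ if $s\le T$, and $\hat\Sigma=\Phi$ if $s>T$.

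*Estimator of the inverse.* If $m^2\le s$, consider the candidates satisfying (i), (iii) and (iv). Take one whose $K$th eigenvalue $\lambda_K(L)$ is at least half the supremum over these candidates, and put $\hat\Omega=(L+\Phi)^{-1}$. If $m^2>s$ and $\zeta\le c_0$, put $\hat\Omega=\tilde\Sigma^{-1}$.

In all other cases, or if no candidate qualifies, return $I$. The conditions are semialgebraic, so the choices can be made measurably. Neither estimator uses $\lambda$.

## 4 Covariance Matrix Estimation

Four lemmas lead to the main theorem. The first says that the oracle's fit is accepted.

**Lemma 1.** *If $r_1\le c_0$, then with high probability $(L^o,\Psi^o)$ is a candidate satisfying (i) and (ii). If $m^2\le s$ and $r_2\le c_0$, the same holds for (i), (iii) and (iv). In either case, $\|G-I\|\lesssim T^{-1/2}$ and $\|Z\|\lesssim\zeta$ with high probability.*

The second lemma says that a low-rank matrix can imitate a sparse one only on a few rows. Chai and Fan (2024) prove a separation lemma for differences of incoherent matrices. We avoid incoherence by using the row reweighting of Cohen et al. (2015).

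**Lemma 2.** *Let $N$ have rank at most $r$. Let $\Theta$ have entries in $[0,1]$, with at most $k$ nonzero entries per column. Put $\xi=\|N-N\circ\Theta\|$. For every $q\ge4rk$ there is a set $J$ with $|J|\le rq$ such that*
$$\|N_{J^c}\|_F\le2\sqrt r\,\xi,\qquad\|(N\circ\Theta)_{J^c}\|_F\le2\sqrt{rk/q}\;\xi .$$

The third lemma is deterministic and is the main step.

**Lemma 3.** *Let $(L_j,\Phi_j)$, $j=1,2$, be candidates, and put $\Sigma_j=L_j+\Phi_j$.*

*(a) Suppose both satisfy (i) and (ii). Then $\|\Sigma_1-\Sigma_2\|_F\lesssim\sqrt s\,r_1$ if $s\le T$, and $\|\Phi_1-\Phi_2\|_F\lesssim\sqrt s\,r_1$ if $s>T$.*

*(b) Let $m^2\le s$, $\lambda\ge1$ and $r_2+\gamma\le c_0$. If both satisfy (i), (iii), (iv) and $\lambda_K(L_j)\ge\lambda/8$, then $\|\Sigma_1^{-1}-\Sigma_2^{-1}\|\lesssim r_2+\gamma$.*

The last lemma accounts for the error in the loadings.

**Lemma 4.** *Let $\hat B=BG+Z$, where $Z$ is any $s\times K$ matrix and $G$ is any symmetric matrix with $\|G-I\|\le1/2$. Then*
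$$\|\hat B\hat B'-BB'\|_\Sigma\lesssim s^{-1/2}\big(\|G-I\|+\|Z\|+\|Z\|^2\big).$$
*If also $B'B,\ \hat B'\hat B\succeq(\lambda/4) I$ with $\lambda>0$, and $\Phi\in\mathcal U(m,2\kappa)$, then*
$$\|(\hat B\hat B'+\Phi)^{-1}-\Sigma^{-1}\|\lesssim\|\Phi-\Psi\|+\|G-I\|/\lambda+\|Z\|/\sqrt\lambda .$$

**Theorem 1.** *For all $T\ge1$, $p\ge s$, $1\le m<s$ and $\lambda\ge0$, Method 1, Method 2 and the Oracle Method have the same minimax rates over $\mathcal P(m,\lambda)$.*

*(1) In the relative norm, the rate is*
$$1\wedge\sqrt{\frac{m\log(es/m)}T}.$$

*(2) In the max-norm, over the subclass with $\max_{i\in S}\|b_i\|\le M$, where $M^2\ge8K(1+\lambda)/s$, the rate is $1\wedge\sqrt{\log s/T}$.*

*(3) In the operator norm of the inverse, the rate is*
$$1\wedge\left\{m\sqrt{\frac{\log(1+s/m^2)}T}+\sqrt{\frac s{(1+\lambda)T}}\right\}.$$

**Remark 1.** For pervasive factors the last term is of order $T^{-1/2}$ and is absorbed by the first. With $m$ bounded and $s=T^{0.6}$, the Method 1 bounds of LCFW are of order $T^{-0.3}$, while all three minimax rates are $\sqrt{\log T/T}$. Part (1) also improves their *oracle* bound, by removing $\sqrt s\log s/T$ and replacing $m$ by $\sqrt m$.

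**Remark 2.** The theorem concerns rates for $\Sigma$. Auxiliary variables may still improve constants, and they do improve the estimation of $f_t$, as LCFW show. The estimators of Section 3 require $m$ and $\kappa$ to be known. We do not know how to compute them in polynomial time, and we have proved Theorem 1 only for Gaussian data.

## 5 A Fast Computing Method

In the setting of LCFW, neither Gaussianity nor a combinatorial search is needed. The following scheme adapts the alternating method of Netrapalli et al. (2014), with a Nyström formula replacing the repeated eigendecompositions. Its input is any symmetric estimate $\tilde\Sigma$ with $\|\tilde\Sigma-\Sigma\|_{\max}\le\delta$.

1. Let $V$ hold the $K$ leading eigenvectors of $\tilde\Sigma$. Put $W=\tilde\Sigma V/\sqrt s$, $\Psi_0=0$ and $t_j=C_0\delta+\kappa2^{-j}$.
2. For $j=0,\dots,\lceil\log_2(1/\delta)\rceil$, compute
$$A_j=\tilde\Sigma-\Psi_j,\qquad B_j=A_jW(W'A_jW)^{-1/2},\qquad\Psi_{j+1}=\eta_{t_{j+1}}(\tilde\Sigma-B_jB_j').$$
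3. Let $\hat B$ and $\hat\Psi$ be the last iterates, and put $\hat\Sigma=\hat B\hat B'+\hat\Psi$.

Each iteration costs $O(Ks^2)$ operations, whatever the value of $p$.

**Theorem 2.** *Suppose that $\Psi\in\mathcal U(m,\kappa)$, $\max_{i\in S}\|b_i\|\le M$, $\lambda_{\min}(B'B)\ge s/M$, $m\le c_0s$ and $\delta\le c_0$. Let $\bar m$ be the average number of nonzero entries in a row of $\Psi$. Then*
$$\|\hat\Sigma-\Sigma\|_{\max}\lesssim\delta,\qquad\|\hat\Sigma-\Sigma\|_\Sigma\lesssim\sqrt{\bar m}\,\delta+\sqrt s\,\delta^2,\qquad\|\hat\Psi-\Sigma\|_\Sigma\lesssim\sqrt{\bar m}\,\delta+s^{-1/2}.$$
*If $m\delta\le c_0$, then also $\|\hat\Sigma^{-1}-\Sigma^{-1}\|\lesssim m\delta$.*

Using $\hat\Sigma$ when $s\delta^2\le1$, and $\hat\Psi$ otherwise, gives relative error $O(\sqrt{\bar m}\,\delta)$.

Under the sub-Gaussian conditions of LCFW, the sample covariance qualifies with $\delta\asymp\sqrt{\log s/T}$. So the target variables alone achieve all three of their oracle bounds. For $m\le s^a$ with fixed $a<1/2$, the resulting rates match Proposition 1.

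## 6 Small Loadings

The worst cases in Theorem 1 have $\lambda_{\min}(B'B)\ge1$. The conclusion changes if the factors are known to have little effect on the target. For $0\le\mu\le1$, let $\mathcal W(m,\mu)$ be the class with $\Psi\in\mathcal U(m,\kappa)$ and $\|B\|^2\le\mu$.

**Theorem 3.** *Over $\mathcal W(m,\mu)$, the minimax rate for the operator norm of the inverse is*
$$1\wedge\{r_2+(\mu\wedge\zeta)\}\ \text{ for Method 1},\qquad1\wedge\{r_2+(\mu\wedge\sqrt\mu\,\zeta)\}\ \text{ for the Oracle Method}.$$
*Let $B_A$ be the matrix of auxiliary loadings. Restrict the class so that the eigenvalues of $B_A'B_A/(p-s)$ lie in $[1/M,M]$ and $\|\operatorname{cov}(u_t)\|\le\kappa$. If $p-s\ge C_0T/s$, then Method 2 has the oracle rate.*

Hence auxiliary data improve the rate precisely when $s/T\ll\mu\ll1$ and $r_2\ll\mu\wedge\zeta$. For example, with $m=1$, $s=T^{1/2}$ and $\mu=T^{-1/4}$, the rate improves from $T^{-1/4}$ to $T^{-3/8}$.

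The case $\mu=0$ gives the rate $1\wedge r_2$ for a sparse covariance matrix with bounded spectrum, without the restrictions of Cai and Zhou (2012).

# Appendix

## A.1 Results Used in the Proofs

**(F1)** Let $E$ be the error of the sample covariance of $n$ draws from $\mathcal N(0,\Gamma)$, where $\|\Gamma\|\le2\kappa$. For unit vectors $x,y$,
$$P(|x'Ey|>t)\le2e^{-cn\min(t,t^2)}.$$
On a fixed subspace of dimension $k$, with probability at least $1-2e^{-t}$,
$$\sup_{\|x\|=1}|x'Ex|\lesssim\sqrt{(k+t)/n}+(k+t)/n.$$
See Vershynin (2018, Chapters 2 and 4).

**(F2)** Let $X,\tilde X$ be i.i.d. centered Gaussian vectors. Let $g$ be a locally Lipschitz map into a finite-dimensional normed space, with $g(X)$ integrable. Then $\mathbb E\|g(X)-\mathbb Eg(X)\|\le\frac\pi2\mathbb E\|Dg(X)[\tilde X]\|$ (Pisier, 1986, Theorem 2.2).

**(F3)** Let $\Theta$ be an $s\times s$ zero-one matrix with at most $k$ ones in each row and column. If $\Xi$ has i.i.d. standard normal entries, then $\mathbb E\|\Theta\circ\Xi\|\lesssim\sqrt k+\sqrt{\log s}$ (Bandeira and van Handel, 2016, Theorem 3.1).

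**(F4)** The edges of a $k$-regular bipartite graph can be given signs so that the signed adjacency matrix has norm at most $2\sqrt k$ (Marcus, Spielman and Srivastava, 2015).

**(F5)** If $N$ laws have Kullback–Leibler divergence at most $\chi$ from one fixed law, any test identifies them with average probability at most $(\chi+\log2)/\log N$. For $n\ge8$, the cube $\{\pm1\}^n$ contains at least $2^{n/8}$ points at mutual Hamming distance at least $n/8$. See Tsybakov (2009, Chapter 2).

## A.2 Proofs of Results in Sections 2 and 4

**Proof of Proposition 1.** Give the auxiliary variables fixed loadings and independent standard normal errors. Given the factors, they are independent of the target and have a known law, so they can be ignored.

Put $n_0=\lfloor s/(4K)\rfloor$. Split $S$ into sets $S_1,\dots,S_K$ of size $2n_0$ and a remainder $S_0$ of size at least $s/2$. Unless stated otherwise, column $j$ of $B$ is constant on $S_j$, zero elsewhere, and has squared length $1+\lambda$. The matrix $\Psi$ differs from $I$ only within $S_0\times S_0$.

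Then $\Sigma$ is block diagonal. When only its $S_0$ block varies, the informative data are $T$ Gaussian draws with that covariance. For a matrix $A$, let $\Psi(A)$ be the identity plus $\rho\left(\begin{smallmatrix}0&A\\A'&0\end{smallmatrix}\right)$, placed inside $S_0\times S_0$.

*Relative norm.* Let $k=m\wedge\lfloor s/480\rfloor$, $n=\lfloor s/(4k)\rfloor\ge120$ and $N=k^2n$. Consider all $k\times k$ arrays of $n\times n$ permutation matrices. Each array has $N$ ones.

A uniform permutation matrix contains $j$ prescribed ones with probability at most $(n-j)!/n!\le(e/n)^j$. So a uniform array shares at least $N/2$ ones with a fixed array with probability at most $2^N(e/n)^{N/2}\le n^{-N/4}$. Greedy selection gives at least $n^{N/4}$ arrays, any two of which share fewer than $N/2$ ones.

Sign each array by (F4), and take $\rho^2=c\min(\log n/T,1/k)$. Then $\|\Psi(A)-I\|\le1/2$. The divergence from $\Psi=I$ is at most $T\rho^2N\le cN\log n$, and the Frobenius separation is at least $\rho\sqrt N$. By (F5), the relative loss is at least of order $\rho\sqrt{N/s}\asymp1\wedge r_1$.

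*Max-norm.* Apply (F5) to $\Psi=I+\rho e_ie_i'$, $i\in S_0$, with $\rho=c(1\wedge\sqrt{\log s/T})$.

*Inverse, the term $r_2$.* We follow the design of Cai and Zhou (2012), with a different bound on the chi-square divergence. Put
$$h=\lfloor s/6\rfloor,\quad k=m\wedge\lfloor\sqrt h\rfloor,\quad t=\tfrac12\log\Big(1+\frac h{4k^2}\Big),\quad\rho^2=\min\Big(\frac tT,\frac1{4k^2}\Big).$$
Draw $a_1,\dots,a_h\in\{0,1\}^{2h}$ uniformly, subject to each having $k$ ones and each coordinate of $\sum_ia_i$ being at most $k$. Let $A$ have rows $\epsilon_ia_i'$, where the $\epsilon_i$ are independent fair bits. Then $\|\Psi(A)-I\|\le\rho k\le1/2$.

Fix $i$ and condition on all $(\epsilon_j,a_j)$ with $j\ne i$. The support of $a_i$ is a uniform $k$-subset of the unsaturated coordinates, of which there are at least $h$. Let $A_-$ be $A$ without row $i$, and put $Q=(I-\rho^2A_-'A_-)^{-1}$. The Neumann series shows that $Q$ has nonnegative entries and row sums at most $4/3$.

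Let $\phi_0$ be the density of one observation when $\epsilon_i=0$, and $\phi_a$ the density when $\epsilon_i=1$ and $a_i=a$. Gaussian integration gives
$$\int\phi_a\phi_{\tilde a}/\phi_0=(1-\rho^2\tilde a'Qa)^{-1}.$$
Indeed, after whitening by the null covariance, the two covariance perturbations $\Delta_a,\Delta_{\tilde a}$ give the integral $\det(I-\Delta_a\Delta_{\tilde a})^{-1/2}$. Their product has the eigenvalue $\rho^2\tilde a'Qa$ twice, and its other eigenvalues are zero.

The vector $v=Qa$ has entries in $[0,4/3]$ with sum at most $4k/3$. Since $\rho^2\tilde a'v\le1/3$, the $T$th power of the integral is at most $\exp(\frac32t\,\tilde a'v)$. Convexity gives $\sum_j(e^{3tv_j/2}-1)\le k(e^{2t}-1)$. Sampling with replacement increases the expectation of a convex function of the sum (Hoeffding, 1963, Theorem 4). Hence
$$1+\chi^2\le\Big\{1+\frac kh(e^{2t}-1)\Big\}^k\le e^{1/4}.$$
The total variation distance is therefore below $1/3$, and any guess of $\epsilon_i$ errs with probability at least $1/3$. It follows that at least $h/6$ bits are wrong with probability at least $1/5$.

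Given $\hat\Omega$, choose the member $\Psi(\hat A)$ of the family whose inverse is closest to $\hat\Omega$ on the block $S_0$. Since the spectra are bounded,
$$\|\hat\Omega-\Sigma^{-1}\|\gtrsim\rho\|\hat A-A\|\ge\frac{\rho\|(\hat A-A)\mathbf 1\|}{\sqrt{2h}}=\rho k\Big(\frac{\#\{i:\hat\epsilon_i\ne\epsilon_i\}}{2h}\Big)^{1/2}.$$
Finally, $\rho k\asymp1\wedge r_2$.

*Inverse, the term $\gamma$.* Take $\Psi=I$. On $S_1$, let the first column of $B$ be $\sqrt\ell\,v_\omega$, where
$$v_\omega=n_0^{-1/2}\big(\sqrt{1-\theta^2}\,\mathbf 1',\ \theta\omega'\big)',\qquad\theta\le1/2,$$
and $\omega$ ranges over the packing of $\{\pm1\}^{n_0}$ in (F5). The corresponding block of $\Sigma^{-1}$ is $I-\frac\ell{1+\ell}v_\omega v_\omega'$. These blocks are separated by at least $\frac\ell{1+\ell}\theta/2$.

With the factors observed, the pairwise divergences are at most $2T\ell\theta^2$. Taking $\theta=c(1\wedge\zeta/\sqrt\ell)$ gives a lower bound of order
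$$\frac\ell{1+\ell}\big(1\wedge\zeta/\sqrt\ell\big). \tag{A.1}$$
Now take $\ell=1+\lambda$. ∎

**Proof of Proposition 2.** Use the same partition, with $n=n_0$. Let the first column of $B$ be $(\mathbf 1',\theta\omega')'$ on $S_1$, where $\theta=c/\sqrt T$ and $\omega$ is in the packing. Let the other columns be the indicators of $S_2,\dots,S_K$. By (F5), any test identifies $\omega$ with average probability at most $1/4$.

Let $W_\omega$ be the $s\times n$ matrix with blocks $-\theta\mathbf 1\omega'/n$ and $I_n$ on the two halves of $S_1$, and zeros elsewhere. Then $B'W_\omega=0$, so $W_\omega'\Sigma W_\omega=I+\theta^2\omega\omega'/n$.

Call $\omega$ *good* if, relative to its covariance matrix, $\hat\Sigma$ has max-norm error at most $1/2$ and relative error at most $c'\theta^2\sqrt s$. Index blocks by the halves of $S_1$, and put $a=\mathbf 1'\hat\Sigma_{11}\mathbf 1/n^2$ and $g=\hat\Sigma_{21}\mathbf 1/n$. If a good point exists, then $a\ge1/2$, and
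$$W_\omega'\hat\Sigma W_\omega=\hat\Sigma_{22}-gg'/a+a\,x_\omega x_\omega',\qquad x_\omega=\theta\omega-g/a .$$
For two good points with vectors $x,\tilde x$, it follows that
$$\|x-\tilde x\|\,\|x+\tilde x\|/\sqrt2\le\|xx'-\tilde x\tilde x'\|_F\le4\theta^2(2c's+1).$$
Since $\|x-\tilde x\|\ge\theta\sqrt{n/2}$, a small $c'$ forces $\|x+\tilde x\|<\theta\sqrt n/4$. Three good points would then contradict the separation, so there are at most two.

Choosing a good point at random defines a test. Hence the true $\omega$ is good with average probability at most $1/2$. ∎

**Proof of Lemma 1.** The assumptions make $T$ large, so $(L^o,\Psi^o)$ is a candidate. The bounds on $G$ and $Z$ follow from second moments. Condition (i) follows from (F1), and conditions (ii) and (iii) follow from Lemma A.1 below.

For (iv), condition on $L^o$, which is independent of $E^o$. It suffices to consider sets $J$ of size $k=s\wedge80K^2m^2$. Since $k+K+\log\binom sk\lesssim Tr_2^2$, (F1) and a union bound apply. ∎

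**Proof of Lemma 2.** We first derive the reweighting. Let $x_1',\dots,x_s'$ be the rows of an $s\times r$ matrix whose columns span $\operatorname{col}(N)$. For $\varepsilon>0$, minimize
$$\log\det\Big(\varepsilon I+\sum_iw_ix_ix_i'\Big)-q^{-1}\sum_i\log w_i$$
over $w\in(0,1]^s$. At a minimizer, the numbers $w_ix_i'(\varepsilon I+\sum_jw_jx_jx_j')^{-1}x_i$ are at most $1/q$, with equality if $w_i<1$. They sum to at most $r$, so at most $rq$ weights differ from one.

Let $\varepsilon\to0$ along a subsequence on which the weights converge and the exceptional set $J$ is constant. With $W=\operatorname{diag}(\sqrt{w_i})$, every column $z$ of $\tilde N=WN$ satisfies $z_i^2\le\|z\|^2/q$ for all $i$.

Consequently $\|\tilde N\circ\Theta\|_F\le\sqrt{k/q}\,\|\tilde N\|_F$. Also $\|\tilde N-\tilde N\circ\Theta\|\le\xi$, because $\|W\|\le1$. Therefore
$$\|\tilde N\|_F\le\sqrt r\,\|\tilde N\|\le\sqrt r\,\xi+\sqrt{rk/q}\,\|\tilde N\|_F\le\sqrt r\,\xi+\tfrac12\|\tilde N\|_F .$$
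The rows of $\tilde N$ and $N$ agree outside $J$, which gives both claims. ∎

**Proof of Lemma 3.** Let $E_j$ be the residuals, and put
$$N=L_2-L_1,\qquad\Delta=\Phi_2-\Phi_1,\qquad D=N+\Delta=E_1-E_2 .$$
These matrices are symmetric, with $\operatorname{rank}N\le2K$, $\|\Delta\|\le2\kappa$ and $\|D\|\lesssim\nu$. The support $\mathcal I$ of $\Delta$ has at most $3m$ entries per row.

**(a)** By (ii), the Frobenius norm of $D$ on any set of $O(sm)$ entries is $O(\sqrt s\,r_1)$. Let $\Theta$ be the indicator of $\mathcal I$. Then $N-N\circ\Theta=D-D\circ\Theta$, so $\xi\lesssim\nu+\sqrt s\,r_1$. Apply Lemma 2 with $q=24Km(1\vee s/T)$.

If $s\le T$, then $\xi\lesssim\sqrt s\,r_1$ and $|J|^2\le s|J|\lesssim sm$. Both $\|D_{JJ}\|_F$ and $\|D_{J^c}\|_F\le\|N_{J^c}\|_F+\|D\circ\Theta\|_F$ are therefore $O(\sqrt s\,r_1)$.

If $s>T$, then $\|\Delta_{JJ}\|_F\le2\kappa\sqrt{|J|}\lesssim\sqrt{sm/T}$. Since $\Delta=D\circ\Theta-N\circ\Theta$,
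$$\|\Delta_{J^c}\|_F\lesssim\sqrt s\,r_1+\xi/\zeta\lesssim\sqrt s\,r_1 .$$
In both cases, symmetry completes the proof.

**(b)** *Step 1: $\Delta$ is small outside a block.* We find $J$ with $|J|\le80K^2m^2$ such that
$$\|\Delta-\Delta_{JJ}\|\lesssim r_2. \tag{A.2}$$

Suppose first that $d=0$, so that $\|D\|_{\max}\le2\tau_2$. Among the rows of $N$, choose a basis of the row space with maximal volume. By Cramer's rule, every row is a combination of these rows with coefficients in $[-1,1]$. Let $J$ be the union of the supports of the corresponding rows of $\Delta$, so $|J|\le6Km$.

In a column $j\notin J$, the chosen rows of $N$ agree with those of $D$. Hence $|N_{ij}|\le4K\tau_2$ for every $i$. By symmetry, $|\Delta_{ij}|\le(4K+2)\tau_2$ outside $J\times J$. Bounding the norm by the largest absolute row sum gives (A.2).

Now suppose that $d\ge m$, and put $R=\eta_{\tau_2}(E_1)-\eta_{\tau_2}(E_2)$. Set $\Theta_{ij}=1$ on $\mathcal I$. Off $\mathcal I$ we have $D_{ij}=N_{ij}$, so we can choose $\Theta_{ij}\in[0,1]$ with $R_{ij}=\Theta_{ij}N_{ij}$. We take $\Theta_{ij}=0$ there if neither residual exceeds $\tau_2$ in absolute value. Each column of $\Theta$ then has at most $3m+2d\le5d$ nonzero entries.

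The matrix $\Delta+N\circ\Theta$ equals $R$ off $\mathcal I$, and differs from $R$ by at most $2\tau_2$ on $\mathcal I$. By (iii),
$$\|\Delta+N\circ\Theta\|\lesssim r_2,\qquad\xi=\|D-(\Delta+N\circ\Theta)\|\lesssim\nu .$$
Since $T\ge m^2$, we have $\nu\le2\beta m/\sqrt T$. Lemma 2 with $q=40Km^2$ gives
$$\|(N\circ\Theta)_{J^c}\|\le\xi/\beta\lesssim m/\sqrt T\lesssim r_2 .$$
Thus $\|\Delta_{J^c}\|\lesssim r_2$, and (A.2) follows by symmetry.

*Step 2: removal of the factor directions.* Let $Q_j$ be the orthogonal projection onto $\operatorname{col}(L_j)$, and put $P_j=I-Q_j$. With $+$ denoting the pseudoinverse,
$$\Sigma_j^{-1}Q_j=(I-\Sigma_j^{-1}\Phi_j)L_j^+,$$
which has norm $O(1/\lambda)$. Moreover, $\nu/\lambda\lesssim\gamma$ and $P_1NP_2=0$. Hence
$$\|\Sigma_1^{-1}-\Sigma_2^{-1}\|=\|\Sigma_1^{-1}D\Sigma_2^{-1}\|\lesssim\|P_1\Delta P_2\|+\gamma\lesssim\|P_1\Delta_{JJ}P_2\|+r_2+\gamma. \tag{A.3}$$

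*Step 3: comparison of two subspaces.* Put $\mathcal X_j=\mathbb R^J+\operatorname{col}(L_j)$. We claim that
$$\|E_jx\|\lesssim\zeta\|x\|\qquad(x\in\mathcal X_j). \tag{A.4}$$
For $s\le T$ this follows from (i). For $s>T$, the matrix $A=\Phi_j+E_j=\tilde\Sigma-L_j$ is positive semidefinite. So $\|Ax\|^2\le\|A\|\,x'Ax\lesssim\zeta^2\|x\|^2$ by (i) and (iv), which gives (A.4).

Next, $P_1Q_2=P_1(D-\Delta)Q_2L_2^+$, so $\|P_1Q_2\|\lesssim(\|DQ_2\|+1)/\lambda$. By (A.4),
$$\|DQ_2\|\le\|E_2Q_2\|+\|E_1Q_1\|+\|E_1\|\,\|P_1Q_2\|\lesssim\zeta+\gamma(\|DQ_2\|+1).$$
Since $\gamma\le c_0\wedge\zeta$, we obtain $\|DQ_2\|\lesssim\zeta$.

For $v\in\operatorname{col}(L_2)$, put $z=L_2^+v$. Then
$$v=(L_1z-\Delta_{JJ}z)+Dz-(\Delta-\Delta_{JJ})z ,$$
and the first bracket belongs to $\mathcal X_1$. Using (A.2) and $r_2\le\zeta$, we conclude that
$$\operatorname{dist}(v,\mathcal X_1)\lesssim\zeta\|v\|/\lambda\qquad(v\in\operatorname{col}(L_2)). \tag{A.5}$$
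The same holds with the indices exchanged.

*Step 4: the block.* Let $H_j$ project onto the span of the left singular vectors of $P_jI_{JJ}$ whose singular values are at least $\gamma$. Discarding the other singular directions costs $O(\gamma)$. Together with (A.2) and $H_1NH_2=0$, this gives
$$\|P_1\Delta_{JJ}P_2\|\lesssim\|H_1DH_2\|+r_2+\gamma .$$

Take unit vectors $x$ and $y$ in the ranges of $H_1$ and $H_2$. Then $y=b-Q_2b$ for some $b\in\mathbb R^J$ with $\|b\|\le1/\gamma$. Likewise $x\in\mathcal X_1$. By (A.5), we can write $y=\tilde y+e$ with $\tilde y\in\mathcal X_1$ and $\|e\|\lesssim\zeta/(\lambda\gamma)\lesssim\lambda^{-1/2}$. Condition (iv) and (A.4) give
$$|x'E_1y|\le|x'E_1\tilde y|+\|E_1x\|\,\|e\|\lesssim r_2+\zeta/\sqrt\lambda\lesssim r_2+\gamma .$$
Exchanging the indices bounds $|x'E_2y|$ in the same way. So $\|H_1DH_2\|\lesssim r_2+\gamma$, and (A.3) finishes the proof. ∎

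**Proof of Lemma 4.** For the first bound, expand
$$\hat B\hat B'-BB'=B(G^2-I)B'+BGZ'+ZGB'+ZZ'.$$
This matrix has rank at most $2K$, while $\|\Sigma^{-1/2}B\|\le1$ and $\|\Sigma^{-1}\|\le\kappa$.

For the second bound, put $\Omega=(\hat B\hat B'+\Phi)^{-1}$. The identity $\Omega\hat B=(I-\Omega\Phi)\hat B(\hat B'\hat B)^{-1}$ gives $\|\Omega\hat B\|\lesssim\lambda^{-1/2}$. Similarly, $\|\Sigma^{-1}B\|\lesssim\lambda^{-1/2}$. Now use
$$\Omega-\Sigma^{-1}=\Omega\{\Psi-\Phi+\hat B(G^{-1}-G)B'-ZG^{-1}B'-\hat BZ'\}\Sigma^{-1}.\qquad∎$$

**Proof of Theorem 1.** Proposition 1 gives the lower bounds for all three methods. It remains to prove the upper bounds for Method 1. The identity matrix has bounded loss in each part.

(1) Assume $r_1\le c_0$. By Lemma 1, we may compare the selected candidate with $(L^o,\Psi^o)$ in Lemma 3(a). The difference contributes $O(r_1)$ to the loss, because $\|A\|_\Sigma\le\kappa s^{-1/2}\|A\|_F$. Replacing $\Psi^o$ by $\Psi$ contributes $O(1/T)$. If $s\le T$, Lemma 4 gives $\|L^o-BB'\|_\Sigma\lesssim T^{-1/2}$. If $s>T$, then $\|BB'\|_\Sigma\le\sqrt{K/s}\lesssim T^{-1/2}$.

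(2) If $\log s\le T$, use $\tilde\Sigma$, Bernstein's inequality and a union bound. Otherwise use $I$.

(3) If $\zeta\lesssim c_0$, then (F1) for the whitened data gives $\|\tilde\Sigma^{-1}-\Sigma^{-1}\|\lesssim\zeta$ with high probability. This settles the case $m^2>s$.

Let $m^2\le s$. The loss is always at most $3\kappa$, so assume $r_2+\gamma\le c_0$. By Lemma 1, a qualifying candidate exists with high probability. If $\lambda<1$, then $\zeta\asymp\gamma$, and (i) gives $\|\hat\Omega-\tilde\Sigma^{-1}\|\lesssim\zeta$, as required.

If $\lambda\ge1$, the smallest singular value of $B^o$ is at least $\sqrt\lambda(1-CT^{-1/2})-C\zeta\ge\sqrt\lambda/2$. The selected candidate thus has $\lambda_K(L)\ge\lambda/8$. Lemma 3(b) places $\hat\Omega$ within $O(r_2+\gamma)$ of $(L^o+\Psi^o)^{-1}$. Lemma 4 places that matrix within $O(T^{-1/2}+\gamma)$ of $\Sigma^{-1}$. ∎

## A.3 Proofs of Results in Sections 5 and 6

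**Proof of Theorem 2.** The entries of $\tilde\Sigma$ are bounded, so the rows of $W$ are bounded. Also $\|\tilde\Sigma-BB'\|\le\kappa+s\delta\le s/(4M)$. Hence $\Lambda=V'\tilde\Sigma V$ and $V'BB'V$ are both at least $(s/2M)I$. Since $W=V\Lambda/\sqrt s$, it follows that $W'BB'W/s^2\succeq cI$.

We show by induction that $\Psi_j$ is supported within the support of $\Psi$ and that $\|\Psi_j-\Psi\|_{\max}\le2t_j$. This holds for $j=0$.

Assume it for $j$. The absolute row sums of $A_j-BB'$ are at most $sh$, where $h=\delta+4mt_j/s$ is small. So each row of $A_jW/s$ is within $O(h)$ of the corresponding bounded row of $BB'W/s$. Likewise, $W'A_jW/s^2$ is within $O(h)$ of $W'BB'W/s^2$.

The inverse square root is Lipschitz on matrices bounded below. Thus each row of $B_j$ is within $O(h)$ of the corresponding row of $BO$, where $O=B'W(W'BB'W)^{-1/2}$ is orthogonal. For large $C_0$ and small $c_0$,
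$$\|\tilde\Sigma-B_jB_j'-\Psi\|_{\max}\le C(\delta+mt_j/s)\le(C_0\delta+t_j)/2=t_{j+1}.$$
Soft thresholding at $t_{j+1}$ completes the induction.

At the last step $t_j\lesssim\delta$. The rows of $\hat B-BO$ and the entries of $\hat\Psi-\Psi$ are then $O(\delta)$, which gives the max-norm bound. The support property gives $\|\hat\Psi-\Psi\|\lesssim m\delta$ and $\|\hat\Psi-\Psi\|_F\lesssim\sqrt{s\bar m}\,\delta$.

The remaining claims follow from $\|BB'\|_\Sigma\le\sqrt{K/s}$ and Lemma 4, applied to $BO$ with $G=I$, $\|Z\|\lesssim\sqrt s\,\delta$ and $\lambda=s/M$. ∎

**Proof of Theorem 3.** *Lower bounds.* The construction for $r_2$ in Proposition 1 works with $B=0$. In the construction for $\gamma$, take $\ell=\mu$ and set the other columns of $B$ to zero. Then (A.1) gives $\mu\wedge\sqrt\mu\,\zeta$ for the oracle, and hence for Method 2.

For Method 1, the divergence between two members of this family is
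$$\frac{T\mu^2}{2(1+\mu)}\{1-(v_\omega'v_{\tilde\omega})^2\}\le2T\mu^2\theta^2 .$$
Taking $\theta=c(1\wedge\zeta/\mu)$ gives $\mu\wedge\zeta$.

*Upper bounds.* The spectrum of $\Sigma$ lies in $[1/\kappa,\kappa+1]$. Clipping the eigenvalues of an estimate to this interval at most doubles its operator norm error, and makes that error bounded. So it suffices to estimate $\Sigma$ in operator norm. The clipped sample covariance has error $O(1\wedge\zeta)$. We may therefore assume $m^2\le s$ and $r_2\le c_0$.

Let $R=\Gamma+E$ be the sample covariance of between $T/4$ and $T$ draws from $\mathcal N(0,\Gamma)$. Suppose that $\Gamma=\Psi+H$, $\|\Gamma\|\le2\kappa$ and $\|H\|_F\lesssim1$. The entries of $\eta_{\tau_2}(R)-\Gamma-\eta_{\tau_2}(E)$ are at most $\min(2\tau_2,|\Gamma_{ij}|)$ in absolute value. Use the first bound on the support of $\Psi$ and the second off it. Lemma A.1 then gives, with high probability,
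$$\|\eta_{\tau_2}(R)-\Gamma\|\lesssim r_2+\|H\|_F. \tag{A.6}$$

With $H=BB'$, this gives the rate $r_2+\mu$ for Method 1. It also settles the other two methods when $\mu\le\zeta^2$.

Let $\mu>\zeta^2$. The oracle uses $L^o+\eta_{\tau_2}(\tilde\Sigma-L^o)$. By (1) and (A.6), its error is $O(r_2+\sqrt\mu\,\zeta)$, because
$$\|L^o-BB'\|\lesssim\mu T^{-1/2}+\sqrt\mu\,\zeta+\zeta^2\lesssim\sqrt\mu\,\zeta .$$

For Method 2, put $a=p-s\ge C_0/\zeta^2\ge C_0$. Compute the auxiliary sample covariance from half of the observations, and let $V$ hold its $K$ leading eigenvectors. A second moment bound in Frobenius norm shows that, with high probability, this matrix is within $\kappa+Ca/\sqrt T$ of $B_AB_A'$. Hence the smallest squared singular value of $V'B_A$ is at least $a/(2M)$.

Condition on $V$. On the other half of the sample, let $z_t$ be $V'$ times the auxiliary observation. Then $z_t=V'B_A(f_t+w_t)$, where $w_t$ is independent of $f_t$ and $\|\operatorname{cov}(w_t)\|\lesssim1/a$.

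Regress the target variables on the standardized vector $f_t+w_t$. This gives an exact Gaussian factor model with loadings $\check B$, where $\|\check B-B\|\lesssim a^{-1/2}\lesssim\zeta$. Its error covariance is $\Psi+H$, where $H=BB'-\check B\check B'$ satisfies $\|H\|_F\lesssim\sqrt\mu\,\zeta$.

The oracle estimator depends on the factors only through the column space of $F$, so it can be computed from the $z_t$. By (A.6) and the preceding bound, its error is $O(r_2+\sqrt\mu\,\zeta)$. ∎

## A.4 An Additional Lemma

**Lemma A.1.** *Let $E$ be as in (F1), with $T/4\le n\le T$ and $\Gamma$ positive definite.*

*(a) If $r_1\le c_0$, then (ii) holds with high probability.*

*(b) If $m^2\le s$, $r_2\le c_0$ and the matrix $(|\Gamma_{ij}|)$ has norm $O(m)$, then (iii) holds with high probability.*

**Proof.** (a) Since $\tau_1\le1$, integrating the tail in (F1) gives
$$\mathbb E\,\eta_{\tau_1}(E_{ij})^2\lesssim T^{-1}e^{-cT\tau_1^2}\le m/(sT).$$
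Sum over the entries and apply Markov's inequality.

(b) If $s>m^{5/2}$, then $\log\beta\ge\frac15\log s$. A union bound gives $\|E\|_{\max}\le\tau_2$ with high probability, which implies (iii).

Let $s\le m^{5/2}$, so that $\log s\lesssim d$. Put $k=\lceil d\rceil$. Let $\Theta$ be the indicator of $\{|E_{ij}|>\tau_2\}$, and let $d_*$ be its largest row sum.

If $d_*>d$, then $e_i'Ex>\tau_2\sqrt k$ for some $i$ and some unit vector $x$ with $k$ entries equal to $\pm k^{-1/2}$. There are at most $s(2e\beta^3)^k$ such pairs, because $s/d=\beta^3$. Also $\tau_2\sqrt k\le m\tau_2\le1$. By (F1), each pair has probability at most $2\exp\{-cC_0^2k\log(e\beta)\}$. For large $C_0$, we get $P(d_*>d)\le\alpha/(2s)$, and hence $\mathbb Ed_*\le d+1$.

Write $E=XX'/n-\Gamma$, where $X$ is the $s\times n$ data matrix, and let $\tilde X$ be an independent copy of $X$. The derivative of $\eta_{\tau_2}(E)$ in the direction $\tilde X$ is $\Theta\circ(X\tilde X'+\tilde XX')/n$.

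Given $X$, the entries of $X\tilde X'$ are jointly Gaussian with covariance $XX'\otimes\Gamma\preceq2\kappa\|X\|^2I$. Adding independent Gaussian noise to reach this upper bound can only increase the expectation of a seminorm. So (F2) and (F3) give
$$\mathbb E\|\eta_{\tau_2}(E)-\mathbb E\eta_{\tau_2}(E)\|\lesssim\frac{\mathbb E\{\|X\|(\sqrt{d_*}+\sqrt{\log s})\}}T\lesssim\frac{\sqrt{(T+s)d}}T\lesssim\frac m{\sqrt T}.$$
Here we used the Cauchy–Schwarz inequality, $\mathbb E\|X\|^2\lesssim T+s$, and $1+s/T\le2\beta$.

It remains to bound the mean. Write row $j$ of $X$ as $X_j=(\Gamma_{ij}/\Gamma_{ii})X_i+z$, where $z$ is independent of $X_i$. Then
$$E_{ij}=(\Gamma_{ij}/\Gamma_{ii})E_{ii}+\langle X_i,z\rangle/n .$$
The last term has a symmetric distribution, and $\eta_{\tau_2}$ is odd and 1-Lipschitz. Hence $|\mathbb E\eta_{\tau_2}(E_{ij})|\le|\Gamma_{ij}|\sqrt{2/n}$, and so $\|\mathbb E\eta_{\tau_2}(E)\|\lesssim m/\sqrt T$.

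Since $m/\sqrt T\lesssim r_2$, Markov's inequality completes the proof. ∎
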